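\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

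\begin{document}

\title{The Jordan property beyond klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Jordan property from klt singularities to log canonical singularities of non-zero holomorphic Euler characteristic $\chi$, with an index linear in $|\chi|$. In particular, it holds uniformly for rational log canonical singularities of fixed dimension. We show that it fails for rational singularities in general. For arbitrary log canonical singularities, we prove a structure theorem for the regional fundamental group in which all constants depend only on the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. A \emph{singularity} is a normal algebraic germ, considered up to \'etale neighborhoods. A group has \emph{rank} at most $r$ if it can be generated by $r$ elements.

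By a theorem of Jordan, a finite subgroup of $\mathrm{GL}_n(\cc)$ is abelian up to an index that depends only on $n$. This is a statement about the symmetries of a smooth germ, and one may ask for which singular germs it remains true. The question is tied to local topology, because a finite quotient of the regional fundamental group acts on the corresponding cover. For klt singularities this group is finite by Braun's theorem~\cite{Bra21}. Braun, Filipazzi, Moraga and Svaldi determined its structure.

\begin{introthm}[{\cite[Theorem 2]{BFMS22}}]\label{thm:BFMS}
The regional fundamental group of an $n$-dimensional klt singularity $x\in(X,\Delta)$ has a normal abelian subgroup of rank at most $n$ whose index is bounded in terms of $n$.
\end{introthm}

Klt singularities are both log canonical and rational, and little is known about uniform statements in either of these larger classes. Koll\'ar~\cite{Kol11} constructed log canonical threefold singularities whose fundamental groups surject onto surface groups, so every finite group acts on a log canonical threefold singularity. Further examples, and the case of surfaces, are studied by Figueroa and Moraga~\cite{FM23}. For rational singularities, Koll\'ar and Zhuang~\cite{KZ24} bounded the rank of abelian groups of automorphisms.

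We show that for log canonical singularities a single integer controls the failure of Theorem~\ref{thm:BFMS}. Choose a resolution of $X$ whose reduced fiber $F$ over $x$ has simple normal crossings, and set
\[
\chi(X,x):=\chi(F,\oo_F).
\]
This number is independent of the resolution, and it equals $1$ for a rational singularity (Lemma~\ref{lem:hodge}). Our main result is the following.

\begin{introthm}\label{thm:main}
For every positive integer $n$ there is a constant $c(n)$ with the following property. Let $x\in(X,\Delta)$ be an $n$-dimensional log canonical singularity with $\chi(X,x)\neq0$, and let $G$ be a finite group acting faithfully on it. Then there is an exact sequence
\[
1\longrightarrow A\longrightarrow G\longrightarrow N\longrightarrow 1,
\]
where $A$ is abelian of rank at most $n$ and $|N|\le c(n)\,|\chi(X,x)|$.

In particular, the finite groups acting faithfully on $n$-dimensional rational log canonical singularities satisfy the Jordan property with rank $n$.
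\end{introthm}

Theorem~\ref{thm:main} applies to every finite quotient of a regional fundamental group, with $\chi$ computed on the associated cover. The universal cover of a klt singularity is klt and so has $\chi=1$. This recovers Theorem~\ref{thm:BFMS}. For Koll\'ar's examples, Theorem~\ref{thm:main} takes the form of Hurwitz's bound on the automorphisms of a Riemann surface. Neither the condition $\chi\neq0$ nor the linear dependence on $|\chi|$ can be improved, see Examples~\ref{ex:elliptic} and~\ref{ex:kollar}. The condition is reminiscent of Mundet i Riera's theorem on manifolds of non-zero Euler characteristic~\cite{Mun19}, where the constant depends on the manifold.

The natural next statement is the Jordan property for all rational singularities of a given dimension. It is false.

\begin{introthm}\label{thm:rational}
Let $n\ge31$. For every odd prime $q$ there is an $n$-dimensional rational singularity with a faithful action of a finite group whose abelian subgroups all have index at least $q$.
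\end{introthm}

Without a condition on $\chi$, and for the whole fundamental group, there is still a uniform statement. The abelian part becomes nilpotent of class two, and the bound on $N$ becomes a bound on its stabilizers.

\begin{introthm}\label{thm:structure}
For every positive integer $n$ there is a constant $c(n)$ with the following property. Let $x\in(X,\Delta)$ be an $n$-dimensional log canonical singularity. Then there is an exact sequence
\[
1\longrightarrow A\longrightarrow \pi_1^{\reg}(X,\Delta,x)\longrightarrow N\longrightarrow 1,
\]
such that
\begin{enumerate}
\item $A$ is nilpotent of class at most $2$ and of rank at most $2n-1$; and
\item $N$ acts on a simply connected cell complex of dimension at most $n-1$, with finitely many orbits of cells and with stabilizers of order at most $c(n)$.
\end{enumerate}
\end{introthm}

The quotient of the complex in (2) is the dual complex of the fiber of a dlt modification, see \S\ref{sec:whitney}. Both numbers in (1) are optimal, by Example~\ref{ex:elliptic}.

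\subsection*{The Jordan property}
The proof of Theorem~\ref{thm:BFMS} passes from a singularity to a single log Fano divisor over it, and then uses the theorem of Prokhorov and Shramov~\cite{PS16}. We follow the same passage from local to global. A log canonical singularity, however, gives an unbounded configuration of log Calabi--Yau pairs.

The fundamental groups of such pairs were studied by Gachet, Liu and Moraga~\cite{GLM23} in dimension two. In all dimensions, they are virtually abelian in the klt case by~\cite{FGSW26,BF26}, and virtually nilpotent in the log canonical case by Fu and Song~\cite{FS26}; see also~\cite{JL26}. These results in arbitrary dimension do not bound the index. We need two uniform statements.

The first is Proposition~\ref{prop:global}. It says that in a cover of a dlt Calabi--Yau pair, all the minimal strata have the same stabilizer, and that this stabilizer has bounded index. The common stabilizer then propagates through the whole configuration and becomes a normal subgroup of the local group. This is a version for covers of the pseudo-manifold property of dual complexes~\cite{KX16}, and the bound on the index adapts the method of~\cite{PS16}.

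The second is Theorem~\ref{thm:CY}, which bounds finite groups acting on Calabi--Yau varieties modulo translations. One step of its proof, the use of a determinant of jets along the diagonal of $X\times X$, is adapted from the recent work on non-vanishing and on the index conjecture~\cite{OAI26a,OAI26b,HJL26}. The construction for Theorem~\ref{thm:rational} combines Oliver's method of attaching free cells~\cite{Oli75} with the idea of building singularities from linear arrangements~\cite{KK14}.

Theorems~\ref{thm:main} and~\ref{thm:structure} rely on several theorems from 2025 and 2026 which we cite from preprints. They are stated in Theorem~\ref{thm:inputs}. Theorem~\ref{thm:rational} does not use them. Our constants are not explicit, and we make no claim about the best constant in the klt case.

\subsection*{Applications}
If $x\in X$ is an isolated Gorenstein log canonical singularity of dimension $n\geq 2$, then $H^i(F,\oo_F)$ vanishes for $0<i<n-1$ and has dimension at most one for $i=n-1$. Hence $\chi(X,x)\in\{1,2\}$ when $n$ is odd, and we obtain the following.

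\begin{introcor}\label{cor:odd}
Let $n$ be odd. The finite groups acting faithfully on $n$-dimensional isolated Gorenstein log canonical singularities satisfy the Jordan property with rank $n$.
\end{introcor}

Combining Theorems~\ref{thm:main} and~\ref{thm:structure}, we can also allow coefficients equal to one in Theorem~\ref{thm:BFMS}. The group may then be infinite, but the conclusion is unchanged.

\begin{introcor}\label{cor:reduced}
Let $x\in(X,\Delta)$ be an $n$-dimensional log canonical singularity. Assume that $(X,\Theta)$ is klt for some $\Theta\ge\Delta-\lfloor\Delta\rfloor$. Then $\pi_1^{\reg}(X,\Delta,x)$ has a normal abelian subgroup of rank at most $n$ whose index is bounded in terms of $n$.
\end{introcor}

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and state the results that we quote. Finite actions on Calabi--Yau varieties are treated in \S\ref{sec:CY}, and covers of dlt Calabi--Yau pairs in \S\ref{sec:global}. In \S\ref{sec:whitney} we assemble the local group from these global pieces. Theorems~\ref{thm:main} and~\ref{thm:structure} and Corollary~\ref{cor:reduced} are proved in \S\ref{sec:proof}, and Theorem~\ref{thm:rational} in \S\ref{sec:rational}. We close with examples and questions in \S\ref{sec:examples}.

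\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{Kol13}. Boundaries are effective $\qq$-divisors. A \emph{Calabi--Yau pair} is a projective lc pair $(W,B)$ with $K_W+B\sim_\qq0$. An \emph{lc place} is a divisorial valuation of log discrepancy zero. A quantity is \emph{bounded} if it is at most a constant depending only on the dimension. We use the minimal model program of~\cite{BCHM10} equivariantly for finite groups, as in~\cite{PS16}.

\begin{definition}
Let $x\in(X,\Delta)$ be an lc singularity. For an analytic branch $P$ of $\Delta$ with coefficient $b<1$, put $m_P=\lfloor1/(1-b)\rfloor$, and let $\gamma_P$ be a loop around $P$. The group $\pi_1^{\reg}(X,\Delta,x)$ is the fundamental group of the intersection of $X_{\reg}\setminus\Supp\Delta$ with a small ball around $x$, modulo the normal subgroup generated by the $\gamma_P^{m_P}$. Branches of coefficient one give no relation. The group $\pi_1^{\reg}(W,B)$ of a projective pair is defined in the same way.
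\end{definition}

\begin{definition}
Let $(Y,B)$ be an lc pair, or a neighborhood of a projective subvariety in such a pair. Put $U=Y_{\reg}\setminus\Supp B$. A quotient $\Gamma$ of $\pi_1(U)$ is \emph{admissible} if the loop around each component of $B$ of coefficient $b<1$ has order at most $1/(1-b)$ in $\Gamma$. We write $\widetilde U\to U$ for the associated Galois cover.
\end{definition}

Admissibility is preserved by taking quotients of $\Gamma$, by increasing $B$, and by extracting lc places. If $\Gamma$ is finite, then $\widetilde U$ extends to a finite cover $\nu\colon Y'\to Y$. Admissibility then says exactly that the divisor $B'$ given by $K_{Y'}+B'=\nu^*(K_Y+B)$ is effective. Conversely, a finite group acting faithfully on an lc pair is an admissible group for the quotient pair.

\begin{definition}\label{def:lifts}
Let $(Y,B)$ be dlt and let $\Gamma$ be admissible. A \emph{stratum} is an lc center of $(Y,B)$ or $Y$ itself. Let $W$ be a projective stratum of codimension $r$. Along a dense open subset $W^0\subset W$, the variety $Y$ is smooth and $B$ consists of $r$ reduced components with normal crossings. Let $T_W$ be the intersection of $U$ with a tubular neighborhood of $W^0$. A \emph{lift} of $W$ is a connected component of the preimage of $T_W$ in $\widetilde U$. A \emph{minimal lift} is a lift of a minimal stratum.
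\end{definition}

The group $\Gamma$ permutes the lifts of $W$ transitively. Their stabilizers are the conjugates of the image $\Gamma_W$ of $\pi_1(T_W)$. Since $T_W$ is homotopy equivalent to a principal $(S^1)^r$-bundle over $W^0$, the loops around the $r$ components generate a central subgroup $I_W\leqslant\Gamma_W$.

If $W\subset W_1$ are strata, each lift of $W$ determines a lift of $W_1$, because $B$ has normal crossings along $W^0$. We say that the first lift \emph{lies on} the second. The stabilizer of the first is contained in that of the second. When $\Gamma$ is finite, the lifts of $W$ correspond to the irreducible components of $\nu^{-1}(W)$, and lying on means inclusion.

The next lemma is the dlt version of a computation in~\cite[\S4]{BFMS22}.

\begin{lemma}\label{lem:adjunction}
Keep the notation of Definition~\ref{def:lifts}.
\begin{enumerate}
\item Let $S$ be a projective component of $\lfloor B\rfloor$, and let $\Sigma\subset Y$ be a surface germ transverse to a prime divisor $P\subset S$ at a general point. Then $\pi_1(\Sigma\cap U)$ and $\pi_1(\Sigma\cap T_S)$ have the same image in $\Gamma$.
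\item The group $\Gamma_W/I_W$ is admissible for the dlt pair $(W,B_W)$ given by adjunction. Its lifts correspond to the lifts for $\Gamma$ lying on a fixed lift of $W$, and stabilizers correspond by taking preimages in $\Gamma_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the coefficient of $P$ in $B_S$. If $b=1$, then $B$ has normal crossings along the general point of $P$, and (1) is clear. If $b<1$, then $(\Sigma,B|_\Sigma)$ is plt. It is therefore the quotient of a pair $(\cc^2,\{v=0\}+D)$, with coordinates $u,v$, by a cyclic group of order $m$ acting freely outside the origin. Moreover,
\[
m(1-b)=1-D\cdot\{v=0\}.
\]
As $D\cdot\{v=0\}<1$, at most one branch of $D$ has coefficient $d\ge1/2$, and such a branch is smooth and transverse to $\{v=0\}$. We may take it to be $\{u=0\}$. If there is none, put $d=0$. By admissibility, the loops around all other branches of $D$ are trivial in $\Gamma$. So $\pi_1(\Sigma\cap U)\to\Gamma$ factors through the fundamental group of the torus $(\cc^*)^2/(\zz/m)$, and (1) follows.

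The $m$-th power of the loop around $P$ in $S$ is the image of the loop around $\{u=0\}$. Hence the former has order at most $m/(1-d)\le1/(1-b)$ in $\Gamma_S/I_S$. This proves admissibility for $W=S$. The statement on lifts holds because $I_S$ lies in the stabilizer of every lift on the given lift of $S$. The general case follows by induction on the codimension.
\end{proof}

For a group $\Gamma$, we write $\Gamma(c)$ for the intersection of its subgroups of index at most $c$. This subgroup is characteristic. Its index is bounded in terms of $c$ and the rank of $\Gamma$.

\begin{lemma}\label{lem:compactness}
Let $\Gamma$ be finitely generated and residually finite. Assume that each finite quotient of $\Gamma$ has an abelian subgroup of rank at most $r$ and index at most $c$. Then $\Gamma(c)$ is abelian of rank at most $r$, and its index is bounded in terms of $r$ and $c$.
\end{lemma}

\begin{proof}
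The subgroup $\Gamma(c)$ has finite index, and its image in each finite quotient of $\Gamma$ is abelian of rank at most $r$. Hence so is $\Gamma(c)$. The finite group $\Gamma/\Gamma(c)$ has rank at most $r+c$, and its subgroups of index at most $c$ intersect trivially. This bounds its order.
\end{proof}

We write $\gr^0_F$ for the lowest graded piece of the Hodge filtration. If $Z$ is projective with rational singularities or with normal crossings, then $\gr_F^0H^i(Z,\cc)=H^i(Z,\oo_Z)$. The following is standard.

\begin{lemma}\label{lem:hodge}
Let $Y$ have rational singularities, let $\mu\colon\widehat Y\to Y$ be a resolution, and let $Z\subset Y$ be a projective closed subset. Then $\gr^0_FH^*(Z,\cc)\simeq\gr_F^0H^*(\mu^{-1}(Z),\cc)$.
\end{lemma}

\begin{proof}
For $y\in Y$ and $i>0$, the surjection from $(R^i\mu_*\cc)_y$ onto $\gr_F^0H^i(\mu^{-1}(y),\cc)$ factors through $(R^i\mu_*\oo_{\widehat Y})_y=0$. On a stratification of $Z$, the sheaves $R^i\mu_*\qq$ with $i>0$ are thus variations of mixed Hodge structure equal to their own $F^1$. The same is then true of their cohomology with compact supports. The Leray spectral sequence gives the claim.
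\end{proof}

Consequently, $\chi(X,x)$ is the Euler characteristic of $\gr_F^0H^*$ of the fiber over $x$ of any projective birational model with rational singularities.

\begin{theorem}[{\cite{PS16,Bir21}; see \cite[Proposition 3.1]{BFMS22}}]\label{thm:PS}
A finite group of birational automorphisms of a rationally connected variety of dimension $n$ has a normal abelian subgroup of rank at most $n$ and bounded index.
\end{theorem}

\begin{theorem}\label{thm:inputs}
The following statements hold.
\begin{enumerate}
\item\label{i:gmm} \textup{(\cite{OAI26a,HJL26})} An lc pair, projective over a quasi-projective variety, has a relative good minimal model if its log canonical divisor is relatively pseudo-effective.
\item\label{i:index} \textup{(\cite{OAI26b})} Given $n$ and a finite set of rational coefficients, there is $I>0$ such that $I(K_W+B)\sim0$ for all $n$-dimensional Calabi--Yau pairs $(W,B)$ with these coefficients.
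\item\label{i:denom} \textup{(\cite{OAI26c,OAI26d})} Let $V$ be a projective klt variety with $K_V\sim_\qq0$, and let $V\to Z$ be a contraction. The moduli b-divisor $\mathbf M$ of the canonical bundle formula can be chosen so that $p\mathbf M$ is b-Cartier for a bounded positive integer $p$.
\item\label{i:semiample} \textup{(\cite{BFMT25})} The moduli b-divisor of a contraction of a Calabi--Yau pair is b-semiample.
\item\label{i:FGSW} \textup{(\cite[Theorem 1.3]{FGSW26})} If $V$ is projective and klt with $K_V\equiv0$, then $\pi_1(V_{\reg})$ is virtually $\zz^{2\tilde q}$, where $\tilde q$ is the augmented irregularity of $V$.
\item\label{i:FS} \textup{(\cite[Theorem 1.3]{FS26})} If $(W,B)$ is a projective lc pair with standard coefficients and $-(K_W+B)$ is nef, then $\pi_1^{\reg}(W,B)$ is virtually nilpotent.
\item\label{i:LY} \textup{(\cite[Theorem 1.1]{LY26})} The rational torsion points of an abelian variety over $\cc(t)$ with zero trace have order bounded in terms of its dimension.
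\end{enumerate}
\end{theorem}

For a $\qq$-factorial dlt pair, the model in \eqref{i:gmm} is reached by an MMP with scaling, by~\cite[Theorem 4.1]{Bir12}.

\section{Finite actions on Calabi--Yau varieties}\label{sec:CY}

The goal of this section is the following theorem and its two corollaries.

\begin{theorem}\label{thm:CY}
Let $X$ be a projective klt variety with $K_X\sim_\qq0$, and let $G\leqslant\Aut(X)$ be finite. Then $G\cap\Aut^0(X)$ has bounded index in $G$.
\end{theorem}

We will use the following structure of a klt Calabi--Yau pair $(W,B)$, see~\cite{Amb05,Xu20}. The Albanese map is surjective with connected fibers. The group $\Aut^0(W,B)$ is an abelian variety, and it acts on $\Alb(W)$ through an isogeny.

Let $L$ be an ample divisor on a projective variety of dimension $d$, and let $z$ be a very general point. Denote by $\epsilon(L)$ the Seshadri constant at $z$. Denote by $w(L)$ the supremum of $\mult_zD$ over all $0\le D\sim_\qq L$. Then
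\begin{equation}\label{eq:vol}
\epsilon(L)^d\le L^d\le w(L)^d.
\end{equation}
A large ratio $w(L)/\epsilon(L)$ is known to produce a fibration~\cite{HK03,AI20}. We need a version of this for quotients.

\begin{lemma}\label{lem:gap}
Let $Y$ be a projective canonical variety of dimension $d$ with $K_Y\sim0$. Let $Q\leqslant\Aut(Y)$ be finite, let $A\trianglelefteq Q$, and let $L$ be a $Q$-invariant ample divisor on $Z=Y/A$. Assume that every $Q$-equivariant rational fibration of $Y$ with base of dimension strictly between $0$ and $d$ has general fibers of general type. Then $w(L)/\epsilon(L)$ is bounded.
\end{lemma}

\begin{proof}
For $t>0$, let $\Bs_t(z)$ be the intersection of the supports of all $0\le D\sim_\qq L$ with $\mult_zD\ge t$. Its dimension $\delta(t)$ at $z$ is the same for all very general $z$, and is non-decreasing in $t$. We have $\delta(t)<d$ for $t<w(L)$. For $t>\epsilon(L)$ there is a curve $C\ni z$ with
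\begin{equation}\label{eq:curve}
L\cdot C<t\mult_zC.
\end{equation}
Such a curve lies in $\Bs_t(z)$, so $\delta(t)\ge1$. We use the differentiation lemma of \cite[Proposition 2.3]{EKL95} in the following form, cf.~\cite{AI20}. If $z$ is very general and $0\le D\sim_\qq L$ has $\mult_zD\ge s>t$, then $D$ has multiplicity at least $s-t$ along each component of $\Bs_t(z)$ through $z$.

By~\cite[Theorem 1.3]{HMX14}, there is a bounded $m$ with the following property. If a finite group acts on a smooth projective variety of general type of dimension less than $d$, then the invariant $m$-canonical forms define a birational map of the quotient. Put $\Lambda=2dm+2$, and suppose that $w(L)>2\Lambda^{d-1}\epsilon(L)$. By the pigeonhole principle, there is a rational $t>\epsilon(L)$ with $1\le\delta(t)=\delta(\Lambda t)<d$.

\medskip\noindent\textbf{Claim:} For very general $z$, there is a unique component $F_z$ of $\Bs_t(z)$ through $z$. The $F_z$ are the fibers of a $Q$-equivariant rational fibration of $Z$.

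\begin{proof}[Proof of the Claim]
Let $F_z$ be a component through $z$ of dimension $\delta(t)$. It is also a component of $\Bs_{2t}(z)$. A very general point $z'\in F_z$ is very general in $Z$, and it lies on no other component of $\Bs_{2t}(z)$. The differentiation lemma gives $\Bs_t(z')\subset\Bs_{2t}(z)$. Comparing dimensions, we see that $\Bs_t(z')$ coincides with $F_z$ near $z'$. This proves uniqueness at very general points. It also shows that the $F_z$ are the fibers of the map $z\mapsto F_z$ to the Chow variety. Equivariance follows from uniqueness.
\end{proof}

Let $\pi\colon Y\to Z$ be the quotient map, and let $F$ be a component of $\pi^{-1}(F_z)$. By hypothesis, $F$ is of general type. For $k$ large and divisible, consider the members of $|kL|$ with multiplicity at least $k\Lambda t$ at $z$. Their base locus has $F_z$ as a component, and they have multiplicity at least $k(\Lambda-1)t$ along it. Hence $F$ is an lc center of a pair $(Y,D)$ that is lc at the generic point of $F$, where $D\sim_\qq a'\pi^*L$ and
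\[
a'\le a:=\frac{d}{(\Lambda-1)t}.
\]
By tie breaking and subadjunction~\cite[Proposition 8.7.1 and Theorem 8.6.1]{Kol07}, on the normalization $F^\nu$ we have
\[
2a\,\pi^*L|_{F^\nu}\sim_\qq K_{F^\nu}+\Delta_F,\qquad\Delta_F\ge0.
\]

Replace $z$ by a very general point of $F_z$, and take $C\subset F_z$ as in~\eqref{eq:curve}. Let $A_F$ be the stabilizer of $F$ in $A$. By the choice of $m$, there is an $A_F$-invariant divisor in $|mK_{F^\nu}|$ that passes through the $|A_F|$ points over $z$ and contains no curve over $C$. Add $m\Delta_F$ to it, and intersect with the pullback of $C$. This gives $\mult_zC\le2am\,L\cdot C$. Then~\eqref{eq:curve} yields $1<2dm/(\Lambda-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $X$ be a projective canonical variety of dimension $n\ge2$ with $K_X\sim0$. Let $A\leqslant\Aut(X)$ be a finite abelian group that preserves the volume form. Put $V=X/A$ and $Z=(X\times X)/A$, for the diagonal action. Let $L$ be an ample Cartier divisor on $V$, and let $M$ be the pullback of $L\boxtimes L$ under $Z\to V\times V$. Then $\epsilon(M)\le32\,w(L)$.
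\end{lemma}

\begin{proof}
The map $X\to V$ is \'etale in codimension one, and $V$ is canonical with $K_V\sim0$. We also write $L$ for its pullback to $X$. Put $w=w(L)$, and suppose that $32w<\tau<\epsilon(M)$ for some rational $\tau$.

For $k$ large and divisible, the space
\[
H=H^0(X\times X,kL\boxtimes kL)^A
\]
generates $k\tau$-jets at a very general point. The space of these jets has dimension $R=\binom{k\tau+2n}{2n}$. Since $A$ is abelian, $H$ is spanned by eigenvectors of $A\times A$. Choose $R$ such eigenvectors whose jets form a basis. As $K_X\sim0$, the determinant of their jets is a non-zero section $\sigma$ of $RkL\boxtimes RkL$. It is again an eigenvector of $A\times A$, so it lies in a tensor product of two eigenspaces of $H^0(X,RkL)$.

Let $x\in X$ be very general. A non-zero element of such an eigenspace vanishes at $x$ to order at most $Rkw$, because its $|A|$-th power descends to $V$. Using bases of the two eigenspaces with linearly independent leading forms at $x$, we get
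\begin{equation}\label{eq:upper}
\ord_{(x,x)}\sigma\le2Rkw.
\end{equation}

For a lower bound, let $C\subset V$ be a general complete intersection of $n-1$ members of $|mL|$, with $m$ large and fixed. By Miyaoka's theorem~\cite{Miy87}, $\Omega_V|_C$ is nef of degree zero. Hence $\mathcal E|_C$ is semistable of degree zero for every reflexive symmetric power $\mathcal E=\Sym^{[j]}\Omega_V$. Filtering sections by their order of vanishing along $C$, we get
\begin{align*}
\frac{h^0(V,\mathcal E(2kL))}{\operatorname{rank}\mathcal E}
&\le\sum_{0\le l\le2k/m}\binom{l+n-2}{n-2}\bigl((2k-ml)m^{n-1}L^n+1\bigr)\\
&=\frac{(2k)^nL^n}{n!}+O(k^{n-1}),
\end{align*}
uniformly in $j$. Sum this over $j<2k\tau$. We find that vanishing to order $2k\tau$ along the diagonal imposes at most
\[
(1+o(1))\frac{(2k\tau)^n}{n!}\cdot\frac{(2k)^nL^n}{n!}\le(1+o(1))\Bigl(\frac{16w}{\tau}\Bigr)^nR<\frac R2
\]
conditions on $H$. Here we used~\eqref{eq:vol} and $\binom{2n}n\le4^n$.

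After a linear change, at least half of our $R$ sections therefore vanish to order $2k\tau$ at $(x,x)$. Their $k\tau$-jets vanish there to order at least $k\tau$. Thus $\ord_{(x,x)}\sigma\ge Rk\tau/2$, which contradicts~\eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:fibration}
Assume Theorem~\ref{thm:CY} in dimensions less than $n$. Let $X$ and $A$ be as in Lemma~\ref{lem:diagonal}, with $h^1(X,\oo_X)=0$. Suppose that there is an $A$-equivariant contraction $f\colon X\to S$, where $S$ is rationally connected and $0<\dim S<n$. Then $|A|$ is bounded.
\end{lemma}

\begin{proof}
Let $\bar A$ be the image of $A$ in $\Aut(S)$, and let $A_1$ be the kernel.

We first bound $\bar A$. The contraction $X/A\to S_1=S/\bar A$ gives a generalized klt pair $(S_1,\Delta_1,\mathbf M)$ with $K_{S_1}+\Delta_1+\mathbf M_{S_1}\sim_\qq0$. By~\cite[Theorem 1.1]{HMX14}, the coefficients of $\Delta_1$ lie in a DCC set depending only on $n$. By Theorem~\ref{thm:inputs}\eqref{i:denom} and~\cite[Lemma 2.48]{Bir19}, the generalized pair is $\epsilon$-lc for some $\epsilon=\epsilon(n)>0$. Rationally connected generalized $\epsilon$-lc Calabi--Yau varieties are bounded up to isomorphism in codimension one~\cite{Bir23}. Let $S_2$ be such a bounded model of $S_1$.

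Suppose that $S\to S_1$ has ramification index $m_P$ over a prime divisor $P$. Since $X\to X/A$ is \'etale in codimension one, $m_P$ divides the multiplicity of each divisor of $X/A$ dominating $P$. So $P$ has coefficient at least $1-1/m_P$ in $\Delta_1$. Hence $m_P\le1/\epsilon$, and the branch divisor has bounded degree on $S_2$.

Let $U$ be the complement of the branch divisor in the smooth locus of $S_2$. By boundedness, there are only finitely many possibilities for the group $H_1(U,\zz)/\langle m_P\gamma_P\rangle$. Each of them is finite, because the smooth locus of a normal projective rationally connected variety has $b_1=0$. This group surjects onto $\bar A$, so $|\bar A|$ is bounded.

We now bound $A_1$. Let $\mathcal A$ be the connected automorphism group of the generic fiber of $f$. It is an abelian variety over $\cc(S)$. By Theorem~\ref{thm:CY} for the fibers, a subgroup of bounded index in $A_1$ consists of rational points of $\mathcal A$. The trace of $\mathcal A$ is zero. Otherwise, a non-zero complex abelian variety would act with finite kernel on an open subset of $X$, and the Nishi--Matsumura theorem would give $h^1(X,\oo_X)>0$.

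Spread $\mathcal A$ out to an abelian scheme over a smooth open subset $S^0\subset S$. By~\cite{Kol00}, there is a morphism from an open subset of $\pp^1$ to $S^0$ that is surjective on \'etale fundamental groups. The trace vanishes if and only if the monodromy on the Tate module has no non-zero invariants. So the pullback of $\mathcal A$ to $\cc(t)$ has zero trace. Distinct torsion sections remain distinct after this pullback, and Theorem~\ref{thm:inputs}\eqref{i:LY} bounds $|A_1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
We argue by induction on $n=\dim X$.

\medskip\noindent\textbf{Step 1:} We show that $|G|$ is bounded if $X$ is an irreducible Calabi--Yau or irreducible holomorphic symplectic variety in the sense of~\cite{GKP16}.

The quotient $X/G$ with its branch divisor is a Calabi--Yau pair with standard coefficients. By~\cite[Theorem 1.5]{HMX14} and Theorem~\ref{thm:inputs}\eqref{i:index}, its index is bounded. So we may assume that $G$ preserves the volume form. The order of a finite group is bounded in terms of the orders of its abelian subgroups, since a maximal normal abelian subgroup of a $p$-group is its own centralizer. So we may also assume that $G=A$ is abelian.

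Every variety $S$ with $0<\dim S<n$ that is rationally dominated by $X$ is rationally connected. Otherwise, the base of its maximal rationally connected fibration would have positive dimension and pseudo-effective canonical divisor. This would give a subsheaf of $\Omega_X^{[1]}$ of smaller rank and non-negative slope, whereas $\Omega_X^{[1]}$ is stable~\cite{GKP16}. From now on we only use this property and $h^1(X,\oo_X)=0$. We replace $X$ by an equivariant terminalization for which $X/A$ is $\qq$-factorial.

Suppose first that some $A$-invariant effective divisor $H$ satisfies $0<\kappa(H)<n$. Take a good minimal model of $X/A$ with a small multiple of the image of $H$ as boundary, and normalize it in $\cc(X)$. The result is a canonical variety with trivial canonical divisor, birational to $X$, on which $H$ defines an equivariant contraction. Lemma~\ref{lem:fibration} then bounds $|A|$.

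We may thus assume that every $A$-invariant effective divisor of positive Iitaka dimension is big. The same then holds on $X\times X$ for the group $(A\times A)\rtimes\zz/2$, where $\zz/2$ exchanges the factors. Indeed, as $h^1(X,\oo_X)=0$, an invariant effective divisor on $X\times X$ is linearly equivalent to $H_1\boxtimes H_1$, where $H_1$ is its restriction to a general slice.

This verifies the hypothesis of Lemma~\ref{lem:gap} for both $Y=X$ and $Y=X\times X$. To see it, resolve an equivariant rational fibration of $Y$ by $\mu\colon\widehat Y\to Y$, and let $F$ be a general fiber. Let $\widehat H$ be the pullback of an invariant effective ample divisor on the base. Then $H=\mu_*\widehat H$ is big, and $\mu^*H-\widehat H$ is exceptional. As $Y$ is terminal, $K_{\widehat Y}\ge\eta(\mu^*H-\widehat H)$ for some $\eta>0$. Restricting to $F$, we see that $K_F$ is big.

Take $L$ and $M$ as in Lemma~\ref{lem:diagonal}, and let $c$ be a bound in Lemma~\ref{lem:gap} for the dimensions $n$ and $2n$. By~\eqref{eq:vol}, we have $M^{2n}=|A|\binom{2n}n(L^n)^2\ge|A|\,\epsilon(L)^{2n}$. Therefore
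\[
|A|^{1/2n}\epsilon(L)\le w(M)\le c\,\epsilon(M)\le32c\,w(L)\le32c^2\epsilon(L),
\]
and $|A|$ is bounded.

\medskip\noindent\textbf{Step 2:} We treat the general case.

By~\cite[Theorem 1.5]{HP19}, there is a quasi-\'etale cover $T\times Y\to X$, where $T$ is an abelian variety and $Y=\prod X_i$ is a product of varieties as in Step 1. By Theorem~\ref{thm:inputs}\eqref{i:FGSW}, we may assume that $Y_{\reg}$ is simply connected. Passing to a further cover then only changes $T$ by an isogeny. So we may assume that the cover corresponds to a characteristic subgroup of $\pi_1(X_{\reg})$. Let $\Pi$ be its Galois group. Then $G$ lifts to an extension $G'$ of $G$ by $\Pi$ acting on $T\times Y$.

Since $Y$ has no vector fields and no $1$-forms, $\Aut(T\times Y)=\Aut(T)\times\Aut(Y)$. The summands of the tangent sheaf of $Y$ given by the $X_i$ are simple, and there are no non-zero maps between different ones. So $\Aut(Y)$ permutes the factors. By Step 1 and Minkowski's bound for finite subgroups of $\mathrm{GL}_{2n}(\zz)$, the subgroup $G'_0\leqslant G'$ of translations of $T$ has bounded index.

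Put $T_1=T/(\Pi\cap T)$ and $\Pi_1=\Pi/(\Pi\cap T)$. Then $X=(T_1\times Y)/\Pi_1$, and $|\Pi_1|$ is bounded. As $[G'_0,\Pi]\subset\Pi\cap T$, the image of $G'_0$ in $T_1$ lies in the centralizer of $\Pi_1$. The component group of this centralizer is killed by $|\Pi_1|$ and has rank at most $2n$, so its order is bounded. Its identity component maps to $\Aut^0(X)$. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:chi}
Let $(W,B)$ be a Calabi--Yau pair such that $W$ has rational singularities. Assume that $h^1(W,\oo_W)=0$ or that $\chi(W,\oo_W)\ne0$. Let a finite group $G$ act on $W$, and faithfully on an $n$-dimensional variety $V$. Suppose that there is an equivariant dominant rational map $V\dashrightarrow W$ with rationally connected general fibers. Then $G$ has an abelian subgroup of rank at most $n$ and bounded index.
\end{corollary}

\begin{proof}
Let $Z$ be a smooth projective equivariant model of the maximal rationally connected quotient of $W$. Then $h^i(Z,\oo_Z)=h^i(W,\oo_W)$ for all $i$, and $\kappa(Z)=0$ by~\cite{Zha05}. Take a good minimal model of $Z/G$ with its branch divisor, and normalize it in $\cc(Z)$. In this way we may assume that $Z$ is klt and $K_Z\sim_\qq0$.

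If $h^1(Z,\oo_Z)>0$, then $\Aut^0(Z)$ contains elements of arbitrarily large prime order that act freely, so $\chi(Z,\oo_Z)=0$. Under either hypothesis, $\Aut^0(Z)$ is therefore trivial. By Theorem~\ref{thm:CY}, a subgroup of bounded index in $G$ acts trivially on $Z$. It acts faithfully on a general fiber of $V\dashrightarrow Z$. This fiber is rationally connected, so Theorem~\ref{thm:PS} applies.
\end{proof}

\begin{corollary}\label{cor:kltCY}
A finite group $G$ acting faithfully on a $d$-dimensional klt Calabi--Yau pair $(W,B)$ has an abelian subgroup of rank at most $2d$ and bounded index.
\end{corollary}

\begin{proof}
We use induction on $d$. Put $T=\Aut^0(W,B)$ and $e=\dim T=h^1(W,\oo_W)$. If $e=0$, apply Corollary~\ref{cor:chi} with $V=W$.

Otherwise, let $G_1$ be the stabilizer in $TG$ of a point of $\Alb(W)$. It is finite, and $TG=TG_1$. By Minkowski's bound, a subgroup $G_2\leqslant G_1$ of bounded index acts trivially on $\Alb(W)$. It commutes with $T$, because $T\to\Alb(W)$ is an isogeny. It acts faithfully on a general Albanese fiber, which is a klt Calabi--Yau pair of dimension $d-e$. By induction, $G_2$ has an abelian subgroup $G_3$ of rank at most $2(d-e)$ and bounded index. The subgroup $G\cap TG_3$ has the required properties.
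\end{proof}

\section{Global fundamental groups and minimal strata}\label{sec:global}

In this section, we compare an admissible group of a dlt Calabi--Yau pair with the subgroup carried by a minimal stratum. We begin with two lemmas on lc places. The first is an equivariant tie breaking argument, as in~\cite[\S3]{PS16}.

\begin{lemma}\label{lem:place}
Let a finite group $G$ act on a Calabi--Yau pair $(W,B)$, where $W$ is klt. Let $f\colon W\to Z$ be an equivariant contraction, possibly the identity, such that $-K_W$ is $f$-ample. Assume that some $G$-invariant subvariety $C\subsetneq Z$ is the image of an lc center. Then $G$ fixes an lc place of $(W,B)$.
\end{lemma}

\begin{proof}
Take an equivariant log resolution $g\colon Y\to W$ of $B$ and of the ideal of $C$, on which an lc place with image $C$ appears. Put $h=f\circ g$, and write $\mathcal I_C\cdot\oo_Y=\oo_Y(-P)$. We may assume that $-F$ is $g$-ample for some invariant effective exceptional divisor $F$. After blowing up strata, we may also assume that distinct components of the resulting snc divisor are disjoint whenever they lie in the same $G$-orbit.

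Write $K_Y+B_Y=g^*(K_W+B)$ and $K_Y+\Theta=g^*K_W+\delta F$. For $\delta>0$ small, the coefficients of $\Theta$ are less than one and $-(K_Y+\Theta)$ is $h$-ample. Shrink $Z$ invariantly around the generic point of $C$, so that every component of $P$ dominates $C$. Set
\[
\Psi=(1-\epsilon)B_Y+\epsilon\Theta+tP,
\]
where $t>0$ is maximal such that the coefficients of $\Psi$ are at most one. Since $-P$ is $h$-nef, $-(K_Y+\Psi)$ is $h$-ample.

We have $t=O(\epsilon)$. So for $\epsilon>0$ small, the components of $\Psi$ with coefficient one are lc places of $(W,B)$. Let $E$ be the sum of one $G$-orbit of them, and slightly decrease the coefficients of the others. Then $-\lfloor\Psi\rfloor=D-E$, where $D$ is effective and $g$-exceptional and has no component in common with $E$. By Kawamata--Viehweg vanishing, the map
\[
\oo_Z=h_*\oo_Y(D)\longrightarrow h_*\oo_E(D)
\]
is surjective. At the generic point of $C$, the target has a non-zero direct summand for each component of $E$. A cyclic module over a local ring is indecomposable, so $E$ is prime.
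\end{proof}

\begin{lemma}\label{lem:orbit}
Let a finite group $G$ act on a Calabi--Yau pair $(W,B)$ that is not klt. Then some lc place has a $G$-orbit of bounded size.
\end{lemma}

\begin{proof}
We use induction on the dimension. Normalizing a $\qq$-factorial dlt modification of the quotient pair in $\cc(W)$, we may assume that $W$ is klt and $B\ne0$. The crepant pullback of $B$ to an equivariant terminalization of $W$ is effective, so we may assume that $W$ is terminal. An equivariant $K_W$-MMP is crepant for $(W,B)$ and ends with a Mori fiber space. We rename it $f\colon W\to Z$. Its general fiber $F$ is a terminal Fano variety. By~\cite{Bir21}, there is a very ample divisor $H$ on $F$ with $h^0(F,H)$ bounded.

Suppose that some lc center dominates $Z$. The minimal lc centers $C_j$ of $(F,B|_F)$ are pairwise disjoint. By~\cite[Theorem 11.1]{Fuj11}, the map $H^0(F,H)\to\bigoplus_jH^0(C_j,H)$ is surjective, so their number is bounded. Hence a subgroup of bounded index preserves an lc center of $(W,B)$. We conclude by Lemma~\ref{lem:place}, applied to the identity of $W$.

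Suppose that no lc center dominates $Z$. The canonical bundle formula and Theorem~\ref{thm:inputs}\eqref{i:semiample} give a Calabi--Yau pair $(Z,B_Z)$ whose lc centers are the images of those of $(W,B)$. We make $B_Z$ invariant by averaging a general representative of the moduli part over $G$. By induction, a subgroup of bounded index preserves an lc center of $(Z,B_Z)$. We conclude by Lemma~\ref{lem:place}, applied to $f$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\Gamma$ be an admissible group for a dlt Calabi--Yau pair $(W,B)$. Then $\Gamma$ is finitely generated and virtually nilpotent. All minimal lifts have the same stabilizer $\Gamma^\circ$, and $[\Gamma:\Gamma^\circ]$ is bounded.
\end{proposition}

\begin{proof}
A small $\qq$-factorialization changes neither $\Gamma$ nor the lifts, so we assume that $W$ is $\qq$-factorial.

\medskip\noindent\textbf{Step 1:} We reduce to the case where $\Gamma$ is finite.

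Put $B_\Gamma=\lfloor B\rfloor+\sum(1-1/m_P)P\le B$. Here $P$ runs over the components of $B-\lfloor B\rfloor$, and $m_P$ is the order of $\gamma_P$ in $\Gamma$. For $\epsilon>0$ small, the pair $(W,B+\epsilon(B-B_\Gamma))$ is dlt. By Theorem~\ref{thm:inputs}\eqref{i:gmm}, an MMP for this pair ends with a model $W_1$ on which the transform of $-(K_W+B_\Gamma)$ is nef. The transform $(W_1,B_1)$ of $(W,B_\Gamma)$ is lc, because the MMP is crepant for $(W,B)$.

No divisor is extracted, so $\Gamma$ is a quotient of $\pi_1^{\reg}(W_1,B_1)$. It is thus finitely generated, and it is virtually nilpotent by Theorem~\ref{thm:inputs}\eqref{i:FS}. By Mal'cev's theorem, all its subgroups are closed in the profinite topology. Hence the remaining assertions can be checked in its finite quotients.

From now on $\Gamma$ is finite. Let $(W',B')$ be the associated cover, which is a Calabi--Yau pair. Its lc centers are the lifts of the lc centers of $(W,B)$. We use induction on the dimension. If $\lfloor B\rfloor=0$, then $\Gamma^\circ=\Gamma$, so we assume that $\lfloor B\rfloor\ne0$.

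\medskip\noindent\textbf{Step 2:} All minimal lifts have the same stabilizer.

By Lemma~\ref{lem:adjunction} and induction, this holds for the minimal lifts on any one component of $\lfloor B'\rfloor$. If two components meet, their intersection is a union of lc centers, so it contains a minimal lift. This settles the case where $\lfloor B'\rfloor$ is connected.

If $\lfloor B'\rfloor$ is disconnected, apply~\cite[Proposition 4.37]{Kol13} to a dlt modification of $(W',B')$. It shows that there are exactly two lc places. So there are exactly two minimal lifts, and two points of a two-element $\Gamma$-set have the same stabilizer.

\medskip\noindent\textbf{Step 3:} The index is bounded.

The group $\Gamma^\circ$ preserves every lift, since each lift has a minimal lift lying on it. Every lc place of $(W,B)$ is a monomial valuation at the generic point of a stratum. The cover is toroidal there, so this valuation has a unique extension centered on each lift of the stratum. It follows that $\Gamma^\circ$ is precisely the subgroup fixing all lc places of $(W',B')$. In particular, it does not change when we extract more lc places.

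By Lemma~\ref{lem:orbit}, we may therefore assume that $[\Gamma:\Gamma_S]$ is bounded for some component $S$ of $\lfloor B\rfloor$. By Lemma~\ref{lem:adjunction} and induction, $[\Gamma_S:\Gamma^\circ]$ is bounded as well.
\end{proof}

\section{Whitney stratifications and dlt modifications}\label{sec:whitney}

Let $x\in(X,\Delta)$ be an lc singularity of dimension $n\ge2$, and let $\Gamma$ be an admissible group for it. In this section, we attach to $\Gamma$ a cell complex and a normal subgroup that acts trivially on it.

We first choose a model. Adding to $\Delta$ many general divisors through $x$ with coefficients less than $1/2$, we may assume that $x$ is an lc center. This does not change $\pi_1^{\reg}(X,\Delta,x)$. There is then a $\qq$-factorial dlt modification
\[
\pi\colon(Y,B)\longrightarrow(X,\Delta)
\]
whose reduced fiber $E=\sum E_i$ over $x$ is a divisor. Indeed, start with a $\qq$-factorial dlt modification $(Y_0,B_0)$ on which the sum $E_0$ of the divisors over $x$ is non-zero. An MMP over $X$ for $K_{Y_0}+B_0-\epsilon E_0$ makes $-E_0$ nef. By the negativity lemma, $E_0$ is then non-zero and its support is the whole fiber. A $\qq$-factorial dlt modification of the result has the required property. Each $(E_i,B_{E_i})$ is a dlt Calabi--Yau pair.

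Choose open regular neighborhoods $N_i$ of the $E_i$ with respect to a triangulation of $Y$ compatible with the strata and with $Y\setminus U$. Their union is a regular neighborhood of $E$. Each intersection of the $N_i$ is a regular neighborhood of the corresponding intersection of the $E_i$. We replace $Y$ by $\bigcup N_i$. Then $\pi_1(U)$ is the local fundamental group of $X_{\reg}\setminus\Supp\Delta$ at $x$.

The next lemma plays the role of~\cite[Proposition 4.9(3)]{BFMS22}. Its proof does not need $\Gamma$ to be finite.

\begin{lemma}\label{lem:tube}
The groups $\pi_1(T_{E_i})$ and $\pi_1(N_i\cap U)$ have the same image in $\Gamma$.
\end{lemma}

\begin{proof}
Choose a Whitney stratification of $Y$ compatible with $E_i$, $E_i^0$ and $Y\setminus U$. Up to homotopy, $N_i\cap U$ is obtained from $T_{E_i}$ by attaching one piece for each Whitney stratum $Z\subset E_i\setminus E_i^0$, in order of increasing codimension. This piece is a fiber bundle over $Z$. Its fiber $\mathcal L$ is the intersection of $U$ with the link of $Z$, and it is connected because $Y$ is normal. The piece is attached along the subbundle whose fiber $\mathcal L'$ is the part of $\mathcal L$ close to $E_i$. By van Kampen's theorem, it is enough to show that $\mathcal L'$ is connected and that $\pi_1(\mathcal L')$ and $\pi_1(\mathcal L)$ have the same image in $\Gamma$.

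If $Z$ has codimension two in $Y$, this follows from the normality of $E_i$ and Lemma~\ref{lem:adjunction}(1). Suppose that $Z$ has codimension $c\ge3$. The intersection of $U$ with a normal slice is smooth of dimension $c$. Since $Y$ is $\qq$-factorial, $E_i$ is cut out on the slice by a single function. By the local Lefschetz theorem~\cite[Part II, \S1.3]{GM88}, the map $\pi_j(\mathcal L')\to\pi_j(\mathcal L)$ is bijective for $j<c-2$ and surjective for $j=c-2$. This proves the lemma.
\end{proof}

Let $\widetilde{\mathcal D}$ be the cell complex with one simplex of dimension $|J|-1$ for each connected component of the preimage of $\bigcap_{i\in J}N_i$ in $\widetilde U$, where $J$ runs over the non-empty sets of indices. The faces are given by inclusion. This complex has dimension at most $n-1$, and $\Gamma$ acts on it. Since $Y$ is normal, the quotient is the dual complex of $E$. By Lemma~\ref{lem:tube}, the vertices of $\widetilde{\mathcal D}$ are the lifts of the $E_i$.

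\begin{theorem}\label{thm:local}
With the notation above, the following hold.
\begin{enumerate}
\item All lifts of minimal strata contained in $E$ have the same stabilizer $K$. In particular, $K$ is normal in $\Gamma$.
\item The group $K$ has bounded index in the stabilizer of every lift of a stratum contained in $E$, and in the stabilizer of every cell of $\widetilde{\mathcal D}$.
\item If $\Gamma=\pi_1^{\reg}(X,\Delta,x)$, then $\widetilde{\mathcal D}$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a vertex of $\widetilde{\mathcal D}$. By Lemma~\ref{lem:adjunction} and Proposition~\ref{prop:global}, the minimal lifts lying on $v$ have a common stabilizer $K_v$, which has bounded index in the stabilizer of $v$.

If $v$ and $v'$ are joined by an edge, then some lift of a stratum of codimension two lies on both. Hence some minimal lift lies on both, and $K_v=K_{v'}$. The complex $\widetilde{\mathcal D}$ is connected because $\widetilde U$ is. This proves (1). Each stabilizer in (2) contains $K$ and is contained in the stabilizer of a vertex. This proves (2).

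As $\widetilde{\mathcal D}$ is the nerve of an open cover of $\widetilde U$, there is a surjection $\pi_1(\widetilde U)\to\pi_1(\widetilde{\mathcal D})$. In the situation of (3), the group $\pi_1(\widetilde U)$ is generated by conjugates of the loops $\gamma_P^{m_P}$. Each of them is freely homotopic to a loop in a single set of the cover, so it maps to the identity.
\end{proof}

\section{Proof of the Jordan property}\label{sec:proof}

We now prove the positive results of the introduction. They are clear for $n=1$, so we assume that $n\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply \S\ref{sec:whitney} to the quotient of $(X,\Delta)$ by $G$, with $\Gamma=G$. Let $\nu\colon(Y',B')\to(Y,B)$ be the associated cover. Then $Y'\to X$ is projective and birational, $Y'$ is klt, and the fiber over $x$ is $\nu^{-1}(E)$.

Let $W$ be a component of $\bigcap_{i\in J}E_i$. Slightly decrease the coefficients of the components of $\lfloor B\rfloor$ that do not contain $W$. The boundary on $Y'$ stays effective, and the components of $\nu^{-1}(W)$ become minimal lc centers. So they are disjoint and normal, and they have rational singularities~\cite[Theorem 9.1]{Fuj11}, \cite[Theorem 7.2]{FG12}. By Lemma~\ref{lem:hodge} and inclusion--exclusion, we get
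\begin{equation}\label{eq:chi}
\chi(X,x)=\sum_{W'}(-1)^{\operatorname{codim}W'-1}\chi(W',\oo_{W'}),
\end{equation}
where $W'$ runs over the lifts of all such $W$.

Let $K\trianglelefteq G$ be as in Theorem~\ref{thm:local}, and let $c$ be the bound in part (2) of that theorem. The group $G/K$ permutes the terms of~\eqref{eq:chi}, with stabilizers of order at most $c$. Hence $|G/K|$ divides $c!\,\chi(X,x)$. As $\chi(X,x)\neq0$, we obtain
\begin{equation}\label{eq:index}
[G:K]\le c!\,|\chi(X,x)|.
\end{equation}

Moreover, some $W'$ in~\eqref{eq:chi} has $\chi(W',\oo_{W'})\ne0$. By Lemma~\ref{lem:adjunction}, it underlies a Calabi--Yau pair. Blow up the generic point of $W=\nu(W')$, and let $S'$ be the divisor over $Y'$ with center $W'$ that lies above the resulting divisor. Since $\nu$ is toroidal at the generic point of $W'$, the divisor $S'$ is unique, and the general fibers of $S'\dashrightarrow W'$ are rational.

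The group $K$ preserves $W'$ and hence $S'$. Being finite, it acts faithfully on the total space $V$ of the normal bundle of a smooth invariant open subset of $S'$. The variety $V$ has dimension $n$, and $V\dashrightarrow W'$ has rational general fibers. By Corollary~\ref{cor:chi}, $K$ has an abelian subgroup of rank at most $n$ and bounded index $c'$.

The subgroup $A=K(c')$ is abelian of rank at most $n$, and it has bounded index in $K$ by Lemma~\ref{lem:compactness}. It is characteristic in $K$, so it is normal in $G$. Together with~\eqref{eq:index}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We apply \S\ref{sec:whitney} to $\Gamma=\pi_1^{\reg}(X,\Delta,x)$. Let $W\subset E$ be a minimal stratum, of codimension $r\ge1$. Then $K=\Gamma_W$, and $I_W$ is a central subgroup of $K$ of rank at most $r$.

The quotient $K/I_W$ is admissible for the klt Calabi--Yau pair $(W,B_W)$. By Proposition~\ref{prop:global}, it is finitely generated and residually finite. Each of its finite quotients acts faithfully on a klt Calabi--Yau pair of dimension $n-r$. By Corollary~\ref{cor:kltCY} and Lemma~\ref{lem:compactness}, $K/I_W$ has an abelian subgroup of rank at most $2(n-r)$ and bounded index $c$.

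Put $A=K(c)$. It is a central extension of an abelian group of rank at most $2(n-r)$ by one of rank at most $r$. So $A$ is nilpotent of class at most two and has rank at most $2n-r\le2n-1$. It is normal in $\Gamma$. Its index in $K$ is bounded, because $K$ has bounded rank. By Theorem~\ref{thm:local}, the group $N=\Gamma/A$ acts on $\widetilde{\mathcal D}$ with the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
Keep the notation of the previous proof. The strict transform of each branch of $\lfloor\Delta\rfloor$ contains a minimal stratum in $E$. So the loop around that branch lies in $K$. Hence $\Gamma/K$ is a quotient of $\pi_1^{\reg}(X,\Delta-\lfloor\Delta\rfloor,x)$. This group is finite by~\cite{Bra21}, in the form stated in~\cite[Theorem 1]{BFMS22}. Thus $\Gamma$ is finitely generated and virtually nilpotent, and in particular residually finite.

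A given finite quotient of $\Gamma$ is admissible for the klt pair $(X,(1-\epsilon)\Delta+\epsilon\Theta)$ when $\epsilon>0$ is small. So it acts faithfully on a klt singularity of dimension $n$. We conclude by Theorem~\ref{thm:main} and Lemma~\ref{lem:compactness}.
\end{proof}

\section{Rational singularities}\label{sec:rational}

In this section, we prove Theorem~\ref{thm:rational}. Fix an odd prime $q$. By Dirichlet's theorem, there is a prime $p\equiv-1\pmod q$. Put
\[
P=(\mathbb F_{p^2},+),\qquad G=P\rtimes\mu_q,\qquad H=\zz/p\times\zz/p\times\zz/q,
\]
where $\mu_q\subset\mathbb F_{p^2}^*$ acts by multiplication. An abelian subgroup of $G$ is contained in $P$ or has order $q$. So its index is at least $q$.

As $q\nmid p-1$, every subgroup of order $p$ in $G$ has normalizer $P$. This is what allows $G$ to act on a $\qq$-acyclic complex with abelian stabilizers. The auxiliary group $H$ serves to realize these stabilizers in a fixed dimension. A \emph{coordinate subgroup} of $H$ is a product of some of its three factors.

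\begin{lemma}\label{lem:complex}
There is a connected finite simplicial complex $\mathcal K$ of dimension at most three, with an action of $H\times G$, such that
\begin{enumerate}
\item $G$ acts freely on $\mathcal K$;
\item the stabilizers of the action of $H$ on $\mathcal K/G$ are coordinate subgroups; and
\item $\mathcal K/H$ is $\qq$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $a,b$ with $aq+bp=1$. Let $G_j$ run over the subgroups $\mu_q$ and $P$, and over representatives of the conjugacy classes of subgroups of order $p$. Choose finite graphs $C_j$ with Euler characteristics $1$, $a$ and $b$ in these three cases, respectively. Each $G_j$ is isomorphic to a coordinate subgroup of $H$. Let $\widehat G_j\leqslant H\times G$ be the graph of such an isomorphism.

Start from the disjoint union of the spaces $(H\times G)/\widehat G_j\times C_j$. Attach finitely many free orbits of $1$-cells and $2$-cells to obtain a simply connected complex $\mathcal K_2$. For $g\in G\setminus\{1\}$, the Lefschetz number of $g$ on $\mathcal K_2/H$ is
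\[
\sum_j\chi(C_j)\,\bigl|(G/G_j)^g\bigr|.
\]
This equals $1$ if $g$ has order $q$. It equals $aq+bp=1$ if $g$ has order $p$.

Hence the character of $H_2(\mathcal K_2/H,\qq)$ vanishes away from the identity, and this is a free $\qq[G]$-module. By Hurewicz's theorem, it has a $\qq[G]$-basis consisting of images of elements of $\pi_2(\mathcal K_2)$. Attach a free $(H\times G)$-orbit of $3$-cells along each of these elements. The resulting complex satisfies (3). Its non-trivial stabilizers are conjugates of the $\widehat G_j$, which gives (1) and (2). All attaching maps can be chosen piecewise linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Taking products with affine spaces, we reduce to $n=31$. After subdividing $\mathcal K$, we may assume that $\mathcal K/G$ is simplicial and that the vertices of each of its simplices lie in distinct $H$-orbits.

\medskip\noindent\textbf{Step 1:} We realize $\mathcal K/G$ by a linear arrangement.

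Let $\chi_1,\chi_2,\chi_3$ be the characters of $H$ given by faithful characters of its three factors. Put $R=(1\oplus\chi_1\oplus\chi_2\oplus\chi_3)^{\oplus8}$. For one vertex $v$ in each $H$-orbit, choose a general vector in $R^{H_v}$, where $H_v$ is the stabilizer of $v$. Extend this choice equivariantly to all vertices.

The vertices of any two simplices lie in at most eight orbits, with at most two in each orbit. The corresponding vectors are linearly independent. This is seen by projecting to the four eigenspaces, using that $H_v$ is an intersection of kernels of the $\chi_i$.

Let $Z\subset\pp(R)=\pp^{31}$ be the union of the linear spaces spanned by the simplices. These spaces are simply connected and intersect as the simplices do. So $\pi_1(Z)=\pi_1(\mathcal K/G)$, and $\mathcal K$ defines an $H$-equivariant \'etale $G$-cover $Z^+\to Z$. By Mayer--Vietoris,
\[
\gr_F^0H^*(Z^+,\cc)=H^*(\mathcal K,\cc).
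\]
The cover extends equivariantly over an invariant analytic neighborhood of $Z$.

Let $Q\to\pp^{31}$ be an equivariant log resolution for which the reduced preimage $E$ of $Z$ is an snc divisor. Let $E^+\to E$ be the induced $G$-cover. The resolution is a sequence of blow-ups with smooth centers, so
\begin{equation}\label{eq:acyclic}
H^i(E^+,\oo_{E^+})^H=H^i(\mathcal K/H,\cc)=0\qquad\text{for }i>0.
\end{equation}

\medskip\noindent\textbf{Step 2:} We contract $E$ to a point.

Let $D\subset Q$ be the pullback of a general, sufficiently ample divisor on $Q/H$. It is smooth, invariant, and transverse to the strata of $E$. We may assume that $D-E$ is very ample and that
\begin{equation}\label{eq:serre}
H^i\bigl(E^+,\oo_{E^+}(k(D-E))\bigr)=0\qquad\text{for }i>0,\ k>0.
\end{equation}

Let $Y$ be the blow-up of $Q$ along $D\cap E$. Its singularities have local equations $x_1\cdots x_l=uv$, so they are toric and hence rational. The strict transform $E'$ of $E$ is a Cartier divisor isomorphic to $E$, with normal bundle $\oo_E(E-D)$. The sections of $\oo_Q(D)$ that vanish on $D\cap E$ give a base point free system on $Y$. It defines a birational contraction $Y\to X_1$ that has $E'$ as a fiber.

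The $G$-cover extends to an \'etale cover $Y^+$ of a neighborhood of $E'$. By Stein factorization we get a contraction $\pi\colon Y^+\to X^+$ of $E^+$ to a point of a normal germ. This germ is a finite cover of a germ of $X_1$, \'etale outside one point, so it is algebraic. The group $H\times G$ acts faithfully on it. Thus $G$ acts faithfully on $X=X^+/H$.

By~\eqref{eq:serre} and the theorem on formal functions, the stalk of $R^i\pi_*\oo_{Y^+}$ at the special point is $H^i(E^+,\oo_{E^+})$ for $i>0$. By~\eqref{eq:acyclic}, the higher direct images of the structure sheaf under $Y^+/H\to X$ vanish. Since $Y^+/H$ has rational singularities, so does $X$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

We finish with two examples showing that the form of Theorems~\ref{thm:main} and~\ref{thm:structure} cannot be improved, and with two questions.

\begin{example}\label{ex:elliptic}
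Let $x\in X$ be the vertex of the cone over an elliptic curve with a polarization of degree $m$. Then $\chi(X,x)=0$. The Heisenberg group of order $m^3$ acts faithfully on $X$, and its abelian subgroups have index at least $m$. So Theorem~\ref{thm:main} fails for $\chi=0$.

More generally, take the cone over an abelian variety of dimension $n-1\ge1$, with a polarization divisible by a prime $\ell$. Its regional fundamental group is a central extension of $\zz^{2n-2}$ by $\zz$ that is not virtually abelian. This group surjects onto $(\zz/\ell)^{2n-1}$, and so does each subgroup of index less than $\ell$. Here $\widetilde{\mathcal D}$ is a point. So, for the complex constructed in \S\ref{sec:whitney}, neither the class $2$ nor the rank $2n-1$ in Theorem~\ref{thm:structure} can be lowered.
\end{example}

\begin{example}\label{ex:kollar}
By~\cite{Kol11}, there is an isolated lc threefold singularity with $\chi=-2$ whose fundamental group surjects onto that of a closed surface of genus two, through the dual complex of a resolution. Any finite simple non-abelian group $G$ with two generators, such as an alternating group, then defines a cover that is \'etale over the resolution. This cover is an lc singularity with $\chi=-2|G|$. The only normal abelian subgroup of $G$ is trivial, and its index is $|\chi|/2$. So the bound in Theorem~\ref{thm:main} must grow linearly with $|\chi|$.
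\end{example}

\begin{question}
Finite groups acting on rational surface singularities are uniformly Jordan, because the dual graph is a tree of rational curves. What is the smallest dimension in which Theorem~\ref{thm:rational} holds?
\end{question}

\begin{question}
The group $\zz/p\rtimes\zz/q$ with $q\mid p-1$ has a fixed point on every finite $\qq$-acyclic complex, so the construction of \S\ref{sec:rational} does not apply to it. Can the non-abelian groups of this form act faithfully on rational singularities of fixed dimension, with $q$ arbitrarily large?
\end{question}

\end{document}
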